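# One normal form for centralizers in the Jonquières group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerveau and Déserti proved that if a plane birational map preserves each fibre of a rational fibration and has linear degree growth, then its centralizer is a finite extension of a maximal abelian group of fibrewise maps. We derive this from the companion form of a $2\times2$ matrix, without distinguishing cases. The proof also identifies the finite quotient and shows that the extension splits. The same normal form gives their growth criterion, with the exact slope, and their corollary on virtual solvability.

*2020 Mathematics Subject Classification: 14E05, 14E07.*

## 1. Introduction

A dynamical system usually commutes with few maps other than its iterates. Ritt [Ri] made this precise for rational functions, and Bonatti, Crovisier and Wilkinson [BCW] for generic $C^1$ diffeomorphisms. In the Cremona group $\mathrm{Bir}(\mathbb P^2)$ of the complex projective plane, the centralizer
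$$\mathrm C(\phi)=\{\psi\in\mathrm{Bir}(\mathbb P^2)\mid\psi\phi=\phi\psi\}$$
depends on the growth of $\deg\phi^n$, which is bounded, linear, quadratic or exponential [DF, Gi]. Maps of infinite order with bounded growth are treated in [BD], and the last two types in [Ca, Gi].

The linear case is the subject of Cerveau and Déserti's paper [CD]. Their results are stated in terms of the group $\mathrm J_0\simeq\mathrm{PGL}_2(\mathbb C(y))$ of maps preserving each line $y=\text{const}$. Every map that preserves a rational fibration fibrewise is conjugate to an element of $\mathrm J_0$. If $\phi\in\mathrm J_0$ has matrix $M$, its *Baum–Bott index* is
$$\mathrm{BB}(\phi)=\frac{(\operatorname{tr}M)^2}{\det M}\in\mathbb C(y).$$

We reprove the three results announced in [CD], the first two in a more precise form. The main one is Theorem B.

**Theorem A.** *Every $\phi\in\mathrm J_0$ satisfies*
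$$\deg\phi^n=\frac n2\deg\mathrm{BB}(\phi)+O(1).$$
*Thus the growth is linear if $\mathrm{BB}(\phi)$ is non-constant, and bounded otherwise.*

For $\tau\in\mathbb C(y)$, put $\mathrm{stab}(\tau)=\{\nu\in\mathrm{PGL}_2(\mathbb C)\mid\tau\circ\nu=\tau\}$.

**Theorem B.** *Let $\phi\in\mathrm J_0$ have linear growth. Then $\phi$ lies in a unique maximal abelian subgroup $\mathrm{Ab}(\phi)$ of $\mathrm J_0$, and $\mathrm C(\phi)$ is a finite extension of $\mathrm{Ab}(\phi)$. More precisely, with $\tau=\mathrm{BB}(\phi)$,*
$$\mathrm C(\phi)\simeq\mathrm{Ab}(\phi)\rtimes\mathrm{stab}(\tau),\qquad|\mathrm{stab}(\tau)|\le\deg\tau .$$

**Corollary C.** *If $\phi\in\mathrm{Bir}(\mathbb P^2)$ preserves exactly one rational fibration, then $\mathrm C(\phi)$ is virtually solvable.*

The proof of Theorem B in [CD] goes through three families of abelian subgroups of $\mathrm J_0$, and subdivides the third by the genus of a curve of fixed points. When that curve is rational, it uses the invariance of $\mathrm{BB}(\phi)$ under the centralizer [CD, §4.4.2].

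Zhao [Zh, §2.4] applies this invariance in all cases, which gives the simplest earlier proof we know. His argument has three further ingredients:

- the theorem of Diller and Favre that the invariant fibration is unique;
- the growth criterion (see also [Xi, Proposition 6.6]), obtained by separating equal from distinct eigenvalues and comparing degrees after a base change to a possibly irrational curve;
- diagonalization over an extension of $\mathbb C(y)$, to find the centralizer in $\mathrm J_0$.

We keep the invariance of $\mathrm{BB}(\phi)$ and need none of these three. Instead we rescale $M$ so that its trace equals its determinant, and put it in companion form. The map becomes
$$\phi_\tau=\Big(\tau(y)\Big(1-\frac1x\Big),\,y\Big),\qquad\tau=\mathrm{BB}(\phi).$$
Its action on a fibre now depends only on the value of $\tau$. So a constant $\tau$ visibly gives bounded degrees, and every symmetry of $\tau$ visibly commutes with the map.

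The whole proof of Theorem B is Lemma 2.1 together with §4, and it does not use Theorem A. The linear algebra in Lemma 2.1 is classical, and Proposition 4.1 is the argument of [CD, Proposition 4.1] expressed with fields. Theorem A is proved in §3 and Corollary C in §5.

The slope in Theorem A was computed by Déserti [De], as a list of formulas depending on the factorization of the trace and discriminant of $M$. The splitting in Theorem B appears in [CD] for maps $(a(y)x,y)$ and for a rational curve of fixed points. For maps of linear growth, Zhao [Zh] has improved "virtually solvable" to "virtually abelian"; we do not reprove that refinement.

## 2. The Jonquières group

### 2.1. Reminders on the Cremona group

The degree of a birational map is the common degree of three coprime forms defining it. The growth of $\phi$ is *linear* if $(\deg\phi^n)/n$ stays between two positive constants. Since the degree is submultiplicative, linear growth and bounded growth are invariant under conjugation.

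By the Noether–Enriques theorem, any rational fibration of the plane is given by $y=\text{const}$ in suitable birational coordinates. As in [CD], we work in such coordinates.

### 2.2. The groups $\mathrm J$ and $\mathrm J_0$

Set $K=\mathbb C(y)$. The *Jonquières group* $\mathrm J$ consists of the maps preserving the fibration $y=\text{const}$, that is, preserving the subfield $K$ of $\mathbb C(x,y)$. They have the form
$$\psi=\big(N(y)\cdot x,\ \nu(y)\big),\qquad N\in\mathrm{GL}_2(K),\quad\nu\in\mathrm{PGL}_2(\mathbb C),$$
where $N$ acts by homography. The morphism $\pi_2\colon\psi\mapsto\nu$ has kernel $\mathrm J_0$ and section $\nu\mapsto\bar\nu=(x,\nu(y))$.

If $\phi\in\mathrm J_0$ has matrix $M$, then $\psi^{-1}\phi\psi$ has matrix $N^{-1}(M\circ\nu)N$. Therefore
$$\mathrm{BB}(\psi^{-1}\phi\psi)=\mathrm{BB}(\phi)\circ\pi_2(\psi).\tag{2.1}$$

If $\tau\in K$ is non-constant, the elements of $\mathrm{stab}(\tau)$ are the automorphisms of the extension $K/\mathbb C(\tau)$, whose degree is $\deg\tau$. Hence
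$$|\mathrm{stab}(\tau)|\le\deg\tau.\tag{2.2}$$

### 2.3. A normal form in $\mathrm J_0$

**Lemma 2.1.** *Let $\phi\in\mathrm J_0\smallsetminus\{\mathrm{id}\}$ have matrix $M$, and let $\tau=\mathrm{BB}(\phi)$.*

1. *If $\tau\ne0$, then $\phi$ is conjugate in $\mathrm J_0$ to $\phi_\tau$. Its centralizer in $\mathrm J_0$ is the abelian group $K[M]^*/K^*$.*
2. *If $\tau=0$, then $\phi$ is conjugate in $\mathrm J_0$ to an involution $(F(y)/x,\,y)$. Its centralizer in $\mathrm J_0$ contains $K[M]^*/K^*$ with index at most $2$.*

*Proof.* Let $t=\operatorname{tr}M$ and $d=\det M$. If $t\neq0$, multiply $M$ by $t/d$; after this rescaling, $t=d=\tau$.

As $M$ is not scalar, there is a vector $v\in K^2$ such that $v$ and $Mv$ are independent. Since $M^2=tM-dI$, the matrix of $M$ in the basis $(v,\,Mv-tv)$ is
$$\begin{pmatrix}t&-d\\1&0\end{pmatrix}.$$
So $\phi$ is conjugate to $(t-d/x,\,y)$, which gives both normal forms.

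A matrix $N$ commuting with $M$ lies in $K[M]$. Indeed, if $Nv=av+bMv$, then $N$ and $aI+bM$ agree on $v$ and on $Mv$.

Finally, the class of $N\in\mathrm{GL}_2(K)$ commutes with $\phi$ exactly when $N^{-1}MN=\lambda M$ for some $\lambda\in K^*$. If $t\ne0$, taking traces gives $\lambda=1$. If $t=0$, taking determinants gives $\lambda=\pm1$, and $N\mapsto\lambda$ is a morphism with kernel $K[M]^*$. ∎

When $\tau\neq0$, the centralizer of $\phi$ in $\mathrm J_0$ is abelian and contains every abelian subgroup of $\mathrm J_0$ containing $\phi$. It is therefore the unique maximal one, denoted $\mathrm{Ab}(\phi)$.

## 3. Degree growth in $\mathrm J_0$

Represent $\psi\in\mathrm J_0$ by a matrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of polynomials in $y$ without common factor, and let $h(\psi)$ be the largest of their degrees. Equivalently, $\psi$ is represented by binary forms of degree $h(\psi)$ without common zero on $\mathbb P^1$. We have
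$$h(\psi\psi')\le h(\psi)+h(\psi'),\qquad h(\psi)\le\deg\psi\le h(\psi)+2.\tag{3.1}$$

The first inequality follows by multiplying matrices. For the second, write
$$\psi=\big(Ax+B:y(Cx+D):Cx+D\big).$$
A common factor of these three polynomials divides $AD-BC$, so it lies in $\mathbb C[y]$. It then divides $A,B,C,D$, and is constant. Thus $\deg\psi$ is the largest total degree of the three polynomials, which lies between $h(\psi)$ and $h(\psi)+2$.

*Proof of Theorem A.* If $\phi=\mathrm{id}$ or $\mathrm{BB}(\phi)=0$, then $\phi^2=\mathrm{id}$, the index is constant, and the formula holds. Otherwise put $\tau=\mathrm{BB}(\phi)$ and $\delta=\deg\tau$. By (3.1), composing on either side with a fixed element of $\mathrm J_0$ changes $h$ by a bounded amount. By Lemma 2.1, it is therefore enough to show that
$$h(\phi_\tau^{2n})=n\delta .$$

Write $\tau=p/q$, where $p,q$ are binary forms of degree $\delta$ without common zero. The matrix $M=\left(\begin{smallmatrix}\tau&-\tau\\1&0\end{smallmatrix}\right)$ satisfies $M^2=\tau(M-I)$, so $\phi_\tau^2$ is represented by
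$$Q=q(M-I)=\begin{pmatrix}p-q&-p\\q&-q\end{pmatrix},\qquad\operatorname{tr}Q=p-2q,\quad\det Q=q^2.$$
The trace and determinant have no common zero, so $Q$ is nilpotent at no point of $\mathbb P^1$. The entries of $Q^n$ are thus forms of degree $n\delta$ without common zero. ∎

## 4. Centralizers of elements of $\mathrm J_0$

### 4.1. The centralizer preserves the fibration

**Proposition 4.1.** *If $\phi\in\mathrm J_0$ has infinite order, then $\mathrm C(\phi)\subset\mathrm J$.*

*Proof.* If $\phi$ left invariant a function $R\in K(x)\smallsetminus K$, it would be an automorphism of the finite extension $K(x)/K(R)$, and so would have finite order. Hence $K$ is exactly the field of $\phi$-invariant functions. Every element of $\mathrm C(\phi)$ preserves this field. ∎

### 4.2. Computation of the centralizer

**Proposition 4.2.** *For every $\tau\in K^*$,*
$$\mathrm C(\phi_\tau)\cap\mathrm J=\mathrm{Ab}(\phi_\tau)\rtimes\{\bar\nu\mid\nu\in\mathrm{stab}(\tau)\}.$$

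*Proof.* If $\nu\in\mathrm{stab}(\tau)$, the formula for $\phi_\tau$ shows that $\bar\nu$ commutes with it. Conversely, let $\psi\in\mathrm J$ commute with $\phi_\tau$. By (2.1), $\nu=\pi_2(\psi)$ lies in $\mathrm{stab}(\tau)$. Then $\psi\bar\nu^{-1}$ lies in $\mathrm J_0$ and commutes with $\phi_\tau$, so it belongs to $\mathrm{Ab}(\phi_\tau)$. ∎

*Proof of Theorem B.* A map of linear growth has infinite order, so by Lemma 2.1 we may assume that $\phi=\phi_\tau$. If $\tau$ were constant, each iterate would have the form $(m(x),y)$ with $m\in\mathrm{PGL}_2(\mathbb C)$, and hence degree at most $2$. So $\tau$ is non-constant. Propositions 4.1 and 4.2 give the semidirect product, and (2.2) bounds the second factor. ∎

### 4.3. Examples

For $\phi=(a(y)x,y)$ with $a$ non-constant, we have $\tau=a+2+a^{-1}$. The equation $\tau\circ\nu=\tau$ then means $a\circ\nu=a^{\pm1}$, which is the condition found in [CD, §4.3].

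Every finite subgroup $G$ of $\mathrm{PGL}_2(\mathbb C)$ occurs in Theorem B. Indeed, Lüroth's theorem gives $K^G=\mathbb C(\tau)$ for some $\tau$. Then $\mathrm{stab}(\tau)=G$ and $\deg\tau=|G|$, so the bound in Theorem B is attained.

## 5. Centralizers of elements of $\mathrm J$

We prove Corollary C, allowing $\phi$ to be periodic. Suppose that $y=\text{const}$ is the only rational fibration preserved by $\phi$. This has two consequences.

- The centralizer permutes the invariant rational fibrations, so $\mathrm C(\phi)\subset\mathrm J$.
- The map $\phi$ is not conjugate to a *product* $(m(x),\nu(y))$, since a product also preserves $x=\text{const}$.

Put
$$\sigma=\pi_2(\phi),\qquad\mathrm H=\mathrm C(\phi)\cap\mathrm J_0,\qquad\Gamma=\pi_2(\mathrm C(\phi)).$$
It suffices to show that $\mathrm H$ is solvable and $\Gamma$ is virtually solvable.

Over any field, the stabilizer in $\mathrm{PGL}_2$ of a point of $\mathbb P^1$ is conjugate to the affine group. So a subgroup preserving a non-empty finite set is virtually solvable, and it is solvable if the set has at most two elements. If $\sigma\neq\mathrm{id}$, then $\Gamma$ preserves the fixed points of $\sigma$ and is solvable. In that case only $\mathrm H$ needs attention.

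### 5.1. The case $\sigma=\mathrm{id}$

Here $\phi\ne\mathrm{id}$, and $\mathrm H$ is solvable by Lemma 2.1. If $\tau=\mathrm{BB}(\phi)\ne0$, then $\tau$ is non-constant because $\phi_\tau$ is not a product. So $\Gamma$ is finite by (2.1) and (2.2).

If $\tau=0$, we may take $\phi=(F(y)/x,y)$, with matrix $M$ of determinant $-F$. The function $F$ is not a square, since otherwise rescaling $x$ would give the product $(1/x,y)$. Thus the finite set $Z\subset\mathbb P^1$ of points where $F$ has odd order is non-empty.

For $(N\cdot x,\nu(y))\in\mathrm C(\phi)$ we have $N^{-1}(M\circ\nu)N=\lambda M$ with $\lambda\in K^*$. Taking determinants gives $F\circ\nu=\lambda^2F$. Hence $\Gamma$ preserves $Z$ and is virtually solvable.

### 5.2. The case where $\sigma$ has finite order $k\ge2$

The group $\mathrm H$ centralizes $\phi^k\in\mathrm J_0$. By Lemma 2.1, it is enough to show that $\phi^k\ne\mathrm{id}$.

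Suppose the contrary. After a change of coordinate on the base, $\phi=(M(y)\cdot x,\zeta y)$ with $\zeta$ a primitive $k$-th root of unity. Then
$$P(y)=M(\zeta^{k-1}y)\cdots M(\zeta y)M(y)$$
is a scalar matrix $\lambda(y)I$. The identity $P(\zeta y)M(y)=M(y)P(y)$ gives $\lambda\in\mathbb C(y^k)^*$.

Every element of $\mathbb C(y^k)^*$ is a norm $\prod_{j=0}^{k-1}a(\zeta^jy)$ with $a\in K^*$. Indeed, non-zero constants are norms, and $y-c$ has norm $\pm(y^k-c^k)$. Dividing $M$ by a suitable $a$, we may therefore assume that $P=I$.

Now $M$ defines a cocycle for the cyclic extension $K/\mathbb C(y^k)$. Hilbert's Theorem 90 states that $H^1(\mathrm{Gal}(L/L_0),\mathrm{GL}_n(L))$ is trivial for every finite Galois extension $L/L_0$ [Se, Chapter X, Proposition 3]. It gives $N\in\mathrm{GL}_2(K)$ with $M(y)=N(\zeta y)N(y)^{-1}$. The map $(N(y)\cdot x,y)$ then conjugates $\phi$ to the product $(x,\zeta y)$, a contradiction.

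### 5.3. The case where $\sigma$ has infinite order

If every element of $\mathrm H$ has square $\mathrm{id}$, then $\mathrm H$ is abelian. Otherwise, by Lemma 2.1, we may conjugate so that $\mathrm H$ contains some $\phi_\tau$. Proposition 4.2 gives
$$\phi\in\mathrm{Ab}(\phi_\tau)\,\bar\sigma,\qquad\sigma\in\mathrm{stab}(\tau).$$
By (2.2), $\tau$ is constant. The matrix $M$ of $\phi_\tau$ therefore has an eigenvector in $\mathbb C^2$, and this is an eigenvector of every element of $K[M]$. The corresponding constant section $x=x_0$ is preserved by $\mathrm{Ab}(\phi_\tau)$ and by $\bar\sigma$, hence by $\phi$.

So the set $S\subset\mathbb P^1(K)$ of $\phi$-invariant sections $x=s(y)$ is non-empty. If it had three elements, we could move them to $0,1,\infty$ by an element of $\mathrm J_0$, and $\phi$ would become the product $(x,\sigma(y))$. Thus $S$ has one or two elements. Since $\mathrm H\subset\mathrm{PGL}_2(K)$ preserves $S$, it is solvable. This proves Corollary C. ∎

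## 6. Summary

The table describes the elements $\phi\neq\mathrm{id}$ of $\mathrm J_0$ in terms of $\tau=\mathrm{BB}(\phi)$.

| $\tau$ | normal form | $\deg\phi^n$ | centralizer |
|---|---|---|---|
| $0$ | $(F(y)/x,\,y)$ | bounded | $\mathrm C(\phi)\cap\mathrm J_0$ has an abelian subgroup of index at most $2$ |
| in $\mathbb C^*$ | $\phi_\tau$ | bounded | $\mathrm C(\phi)\cap\mathrm J\simeq\mathrm{Ab}(\phi)\rtimes\mathrm{PGL}_2(\mathbb C)$ |
| non-constant | $\phi_\tau$ | $\frac n2\deg\tau+O(1)$ | $\mathrm C(\phi)\simeq\mathrm{Ab}(\phi)\rtimes\mathrm{stab}(\tau)$, with $\mathrm{stab}(\tau)$ finite |
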